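\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbf F_q}
\newcommand{\FF}{\mathbf F_{q^2}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Isospectral Definite $\F[t]$-Lattices in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime power $q$, odd or even, two definite quadratic
$\F[t]$-lattices of rank at most three with the same representation
numbers are isometric. The bound on the rank is sharp: for every even
$q$ there are arbitrarily large families of pairwise non-isometric
definite quaternary lattices that lie in one genus and have the same
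representation numbers. For odd $q$, representation numbers determine
every definite quaternary lattice of squarefree determinant.
\end{abstract}

\maketitle

\section{Introduction}

Over $\Z$ it is known exactly in which ranks a definite lattice can be
recovered from its theta series. This is possible in rank two (see
Watson \cite{Wat}) and, by a theorem of Schiemann \cite{Sch97}, in rank
three. It fails in rank four, as shown by Schiemann \cite{Sch90} and by
Conway and Sloane \cite{CS} (see also \cite{CH}).

The question over $\F[t]$ was studied for odd $q$ by Bureau and
Morales. They settled the binary case in \cite{BM2}. In \cite{BM} they
showed that a definite ternary lattice with successive minima
$\mu_1\le\mu_2\le\mu_3$ is determined by its representation numbers,
assuming
\[
q>2+\max\{\mu_2-\mu_1,\ \mu_3-\mu_2\}
\]
when the minima alternate in parity. (The abstract of the earlier thesis
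\cite{Bur} announces the result for odd $q$ without this restriction.)
These works exclude characteristic two.

We prove here that \emph{for every $q$, a definite $\F[t]$-lattice of
rank at most three is determined up to isometry by its representation
numbers} (Theorem \ref{T:main}). For odd $q$ we follow \cite{BM} in
using adjoint forms and determinants of quadratic forms over $\F$, and
remove the restriction on $q$ by a leading monomial argument (Section
\ref{S:odd}). For even $q$ the method is different: we recover the
radical of the bilinear form and then study a binary form with values
modulo squares (Sections \ref{S:radical} and \ref{S:even}).

A definite $\F[t]$-lattice has rank at most four, so one might hope to
drop the condition on the rank too. This is impossible. \emph{For every
even $q$ there are arbitrarily large families of pairwise non-isometric
definite quaternary lattices with the same representation numbers}
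(Theorem \ref{T:families}). Over $\Z$, by contrast, the size of such a
family is bounded in terms of the rank, by a theorem of Suwa-Bier (see
\cite{MRR}). For odd $q$ we prove that quaternary lattices of squarefree
determinant are determined by their representation numbers (Theorem
\ref{T:squarefree}). We do not settle the case of odd $q$, rank four and
arbitrary determinant.

\section{Notation and terminology}

Let $q$ be any prime power. We put $A=\F[t]$, $K=\F(t)$ and
$K_\infty=\F((1/t))$, and fix a nontrivial additive character $\psi$ of
$\F$.

A \emph{lattice} is a free $A$-module $L$ of finite rank $n$ with a
quadratic form $Q:L\to K$. It is \emph{integral} if $Q(L)\subset A$, and
\emph{definite} if $Q$ is anisotropic on $V_\infty=L\otimes K_\infty$.
We write $B(v,w)=Q(v+w)-Q(v)-Q(w)$. From now on all lattices are
definite.

By compactness of the unit sphere, $|Q|$ is comparable to the square of
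a norm on $V_\infty$. Moreover $2\deg B(v,w)\le\deg Q(v)+\deg Q(w)$,
for otherwise Hensel's lemma would give an isotropic vector $v+sw$. Hence
\begin{equation}\label{E:ultra}
\deg Q(v+w)\le\max\{\deg Q(v),\deg Q(w)\},
\end{equation}
and $L_m=\{v\in L:\deg Q(v)\le m\}$ is an $\F$-space, of dimension
$nm/2+O(1)$ as $m\to\infty$. For $a\in K$ let $R(L,a)$ be the number of
$v\in L$ with $Q(v)=a$.

\begin{definition}
Lattices $L$ and $L'$ are \emph{isospectral} if
$R(L,\cdot)=R(L',\cdot)$. As in \cite{Con} and \cite{BM}, an invariant
is \emph{audible} if it agrees on any two isospectral lattices.
\end{definition}

The dimensions of the $L_m$, and therefore the rank, are audible.
Objects attached to $L'$ carry a prime. When comparing $L$ with $L'$ we
may multiply both forms by the same element of $K^\times$.

\section{Equivalence in odd characteristic}\label{S:odd}

In this section $q$ is odd and the lattices are scaled to be integral.
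By Djokovi\'c \cite{Dj}, $L$ has a \emph{reduced} basis $v_1,\dots,v_n$.
This means that the Gram matrix $m_{ij}=\frac12B(v_i,v_j)$ and the
\emph{successive minima} $\mu_i=\deg m_{ii}$ satisfy
\[
\mu_1\le\dots\le\mu_n,\qquad \deg m_{ij}<\mu_i\quad(i<j).
\]
By definiteness, $\deg Q(\sum y_iv_i)=\max(2\deg y_i+\mu_i)$. So the
vectors $t^iv_j$ with $i\ge0$ and $2i+\mu_j\le m$ form a basis of $L_m$.
The coefficient of $t^m$ in $Q$ is an anisotropic form on $L_m/L_{m-1}$,
of dimension $n_m\le2$. Its dimension and its set of values are audible,
and they determine its class. Consequently the $\mu_i$ are audible
(cf.\ \cite[\S3]{BM}). If $\mu_k$ occurs only once among the minima,
Witt cancellation shows that the square class of the leading coefficient
of $m_{kk}$ is audible.

We use the following results of Bureau and Morales.

\begin{theorem}[{\cite[Corollaries 4.2, 4.3 and Theorem 5.3]{BM}}]
\label{T:BM}
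Let $q$ be odd. Isospectral definite lattices are in the same genus and
have the same determinant up to a square of $\F^\times$. If they are
ternary, then their adjoints, whose Gram matrices are the adjugates of
the given ones, are also isospectral.
\end{theorem}

The adjugate of a reduced ternary Gram matrix, read in reverse order, is
reduced with minima $(\mu_1+\mu_2,\mu_1+\mu_3,\mu_2+\mu_3)$. This is
immediate from the degrees of the cofactors.

We also need two standard facts. First, the value distribution of a
quadratic form $\phi$ on $\F^r$ determines $(\det\phi)^{(q-1)/2}$.
Indeed $\sum_u\psi(\phi(u))$ has modulus greater than $q^{r/2}$ if
$\det\phi=0$, and otherwise it is the quadratic character of $\det\phi$
times a fixed number of modulus $q^{r/2}$. This is the use made in
\cite{BM} of a theorem of Carlitz \cite{Car}. Second, a nonzero
polynomial over $\F$ is nonzero as a function if it is homogeneous of
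degree at most $q$, or if its lexicographic leading monomial has all
exponents less than $q$. In both cases it stays nonzero when reduced by
the rules $x_i^q\mapsto x_i$.

\subsubsection*{The case $\mu_1<\mu_2<\mu_3$}

Let $L$ and $L'$ be isospectral ternary lattices with distinct minima.
We choose reduced bases for which $m_{ii}$ and $m'_{ii}$ have the same
leading coefficient for each $i$.

\begin{lemma}\label{L:monomial}
Let $k\in\{2,3\}$ and suppose that $m_{ij}=m'_{ij}$ for $i,j<k$. If
$m_{kk}\ne m'_{kk}$ and $d=\deg(m_{kk}-m'_{kk})$, then $n_d=2$.
\end{lemma}

\begin{proof}
Put $m=\mu_k$, so that $d<m$. Define the linear functional $\ell$ on
polynomials of degree at most $m$ by $\ell(t^i)=x_i$. Order the monomials
in the $x_i$ lexicographically, with $x_m>\dots>x_0$. Let $D$ and $D'$
be the Gram determinants of $\ell\circ Q$ on $L_m$ and of $\ell\circ Q'$
on $L'_m$, in the bases above. Deleting the row and column of $v_k$,
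respectively $v_k'$, leaves the same matrix $H$. Thus
\[
D=\ell(m_{kk})\det H+E,\qquad D'=\ell(m'_{kk})\det H+E',
\]
where $E$ and $E'$ collect the permutations that move $v_k$ and $v'_k$.

Call $\deg Q(u)$ the level of a basis vector $u$. For distinct basis
vectors $u,w\ne v_k$, reducedness implies that $\deg B(u,w)$ is less
than the larger of their levels, and that $\deg B(u,v_k)$ is less than
the level of $u$. Put $\Pi=\prod_{u\ne v_k}x_{\deg Q(u)}$. Take a
nontrivial permutation occurring in $\det H$, $E$ or $E'$. Let $j$ be
the highest level of a vector, other than $v_k$, that it moves. The
entries in the moved rows involve only variables $x_i$ with $i<j$. So
the leading monomial of the corresponding term agrees with $\Pi$ above
$x_j$ and has a smaller exponent at $x_j$. It is therefore smaller than
$\Pi$.

It follows that $D$ and $D'$ have the same leading term, a multiple of
$x_m\Pi$, and that $D-D'$ has leading monomial $x_d\Pi$. The integer
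$h=(q-1)/2$ is nonzero in $\F$, so
\[
D^h-D'^h=(D-D')(D^{h-1}+\dots+D'^{h-1})
\]
has leading monomial $x_dx_m^{-1}\prod_{j\le m}x_j^{hn_j}$. If
$n_d\le1$, all its exponents are at most $q-1$, and $D^h-D'^h$ is a
nonzero function on $\F^{m+1}$. This is impossible, because
$\ell\circ Q$ and $\ell\circ Q'$ have the same value distribution at
every point.
\end{proof}

\begin{proposition}\label{P:distinct}
For odd $q$, isospectral ternary lattices with distinct minima are
isometric.
\end{proposition}

\begin{proof}
Write the Gram matrix of $L$ as
\[
\begin{bmatrix}a&b&e\\ b&c&f\\ e&f&g\end{bmatrix}.
\]
The values of degree $\mu_1$ give $a=a'$. Since $n_d\le1$ for $d<\mu_2$,
Lemma \ref{L:monomial} gives $c=c'$. The adjoints satisfy the same
hypotheses as $L$ and $L'$, and their diagonal entries are $ac-b^2$,
$ag-e^2$, $cg-f^2$ and the primed analogues. So the first two of these
agree, that is,
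\[
b^2=b'^2,\qquad a(g-g')=e^2-e'^2 .
\]
After a change of sign of $v_2'$ we have $b=b'$. Also
$\deg(g-g')<\mu_1$, so $g=g'$ by Lemma \ref{L:monomial}, and $e^2=e'^2$.

We have shown that all three diagonal entries agree. The same conclusion
for the adjoints gives $f^2=f'^2$. The determinants have the same
leading coefficient, so they are equal by Theorem \ref{T:BM}, and hence
$bef=b'e'f'$. The two Gram matrices therefore differ by changes of sign
of the basis vectors.
\end{proof}

\subsubsection*{The case of a repeated minimum}

The next statement is \cite[Theorem 6.9]{BM}. We include another proof.

\begin{proposition}\label{P:repeated}
For odd $q$, isospectral ternary lattices with $\mu_1=\mu_2$ or
$\mu_2=\mu_3$ are isometric.
\end{proposition}

\begin{proof}
A lattice is determined by its adjoint and its determinant. By Theorem
\ref{T:BM} we may thus assume $\mu_1=\mu_2=\mu$, and then $\mu_3-\mu$ is
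odd. Identify $L_\mu$ with $\FF$ so that the coefficient of $t^\mu$ in
$Q$ is the norm $u\bar u$. Then
\[
Q(u)=pu\bar u+\Tr(\pi u^2),\qquad Q(u+v_3)=Q(u)+\Tr(\beta u)+g.
\]
Here $p\in A$ is monic of degree $\mu$, the polynomials
$\pi,\beta\in\FF[t]$ have degree less than $\mu$, and conjugation and
$\Tr$ act on coefficients. Do the same for $L'$, giving $g'$ the leading
coefficient of $g$.

Dividing the values of degree $\mu$ by their leading coefficients shows
that the multiset $\{p+\Tr(\pi\zeta):\zeta\bar\zeta=1\}$ is audible. Its
sum is $p$ and the sum of its squares is $p^2+2\pi\bar\pi$. So $p=p'$
and $\pi\bar\pi=\pi'\bar\pi'$. Next, $Q'(1)=Q(u)$ for some $u$ of norm
one, and after rotating by $u$ we have $\Tr\pi=\Tr\pi'$. Thus
$\pi'\in\{\pi,\bar\pi\}$. After a conjugation we may assume $\pi=\pi'$.

Put
\[
\Delta=p^2-4\pi\bar\pi,\qquad
\Phi=p\beta\bar\beta-\bar\pi\beta^2-\pi\bar\beta^2 .
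\]
The critical value of $Q(u)+\Tr(\beta u)$ is $-\Phi/\Delta$, and
$\det L$ is a fixed constant times $\Delta g-\Phi$. Equality of the
determinants gives $\deg(g-g')<\mu$. For $0\ne w\in Av_1+Av_2$ we have
$\deg B(w,v_3)<\deg Q(w)$. So the vectors $v$ with $\deg(Q(v)-g)\le\mu$
are the $\pm(u+v_3)$ with $u\in L_\mu$, and likewise in $L'$. Hence
$Q(u+v_3)$ and $Q'(u+v_3')$ have the same distribution. Only $u=0$
leaves the coefficient of $t^\mu$ unchanged, so $g=g'$.

Apply the functional $\ell(t^i)=x_i$ to regard $p,\pi,\beta,\beta'$ as
linear forms in $x=(x_0,\dots,x_\mu)$. The formulas above now define
forms $\Delta,\Phi,\Phi'$ of degrees $2,3,3$ in $x$. We claim that
$\Phi=\Phi'$. For each $x\in\F^{\mu+1}$ the functions
$\ell(Q(u)+\Tr\beta u)$ and $\ell(Q(u)+\Tr\beta'u)$ have the same
distribution. If $\Delta(x)\ne0$, the critical value is the one value
whose multiplicity differs from the others, so $\Phi(x)=\Phi'(x)$. The
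quintic form $\Delta(\Phi-\Phi')$ thus vanishes everywhere, which proves
the claim for $q\ge5$.

Let $q=3$ and $\Delta(x)=0$. In suitable coordinates the first function
is $cy_1^2+b_1y_1+b_2y_2$, and $\Phi(x)$ is a fixed multiple of
$cb_2^2$. If $c\ne0$, then $b_2^2$ is $1$ or $0$ according as the
function is equidistributed or not. So the cubic form $\Phi-\Phi'$
vanishes everywhere, and the claim holds for $q=3$ too.

The variable $x_\mu$ occurs only in $p$. Hence
\begin{equation}\label{E:beta}
\beta\bar\beta=\beta'\bar\beta',\qquad
\bar\pi\beta^2+\pi\bar\beta^2=\bar\pi\beta'^2+\pi\bar\beta'^2 .
\end{equation}
It suffices to find an automorphism $\sigma$ of $(L_\mu,Q)$ with
$\Tr(\beta\,\sigma u)=\Tr(\beta'u)$. We may assume $\beta'\ne\pm\beta$.
By unique factorization, $\beta'=\zeta\bar\beta$ or $\beta'=\zeta\beta$
with $\zeta\bar\zeta=1$. In the first case \eqref{E:beta} gives
$(\bar\pi-\bar\zeta^2\pi)(\beta^2-\beta'^2)=0$, so $\pi=\zeta^2\bar\pi$
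and we take $\sigma u=\overline{\zeta u}$. If the first case does not
occur, then $\beta$ and $\bar\beta$ are not proportional, and
\eqref{E:beta} reads
$(1-\zeta^2)\bar\pi\beta^2+(1-\bar\zeta^2)\pi\bar\beta^2=0$. Then
$\beta^2$ divides the linear form $\pi$, so $\pi=0$ and we take
$\sigma u=\zeta u$.
\end{proof}

\section{The radical and the bilinear form}\label{S:radical}

In this section and the next, $q$ is even. We write $A^{(2)}$ and
$K^{(2)}$ for the subrings of squares of $A$ and $K$. Note that
$[K:K^{(2)}]=2$.

\begin{lemma}\label{L:injective}
The map $Q:L\to K$ is injective if and only if $B=0$. In that case $L$
has rank at most two.
\end{lemma}

\begin{proof}
If $B(u,v)\ne0$, the distinct vectors $Q(u)v$ and $Q(u)v+B(u,v)u$ have
the same value. If $B=0$, then $Q$ is additive with trivial kernel, and
its values on a basis are linearly independent over $K^{(2)}$.
\end{proof}

Let $L$ be ternary. The alternating form $B$ then has rank two, so its
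radical is a direct summand $Az$ of $L$.

\begin{proposition}\label{P:radical}
The value $Q(z)$ is audible up to a factor in $\F^\times$.
\end{proposition}

\begin{proof}
Let $L'$ be isospectral to $L$, and put $r=Q(z)$ and $r'=Q'(z')$. Since
$Q(v+sz)=Q(v)+rs^2$, the function $R=R(L,\cdot)=R(L',\cdot)$ is
invariant under translation by $rA^{(2)}$, and also by $r'A^{(2)}$. So
it equals $R(0)=1$ on $rA^{(2)}+r'A^{(2)}$.

By Lemma \ref{L:injective} there is an $a$ with $R(a)\ge2$, and then
$R(s^2a)\ge2$ for all nonzero $s\in A$. If $r'/r$ were not a square, we
would have $rK^{(2)}+r'K^{(2)}=K$, and some $s^2a$ would lie in
$rA^{(2)}+r'A^{(2)}$. Hence $r'=rs^2$ with $s\in K$. Choose $v\in L$
with $Q(v)=r'$. Then $Q(v+sz)=0$, so $sz=v$ and $s\in A$. By symmetry
$s\in\F^\times$.
\end{proof}

Every constant is a square. After rescaling we may and shall assume
$Q(z)=Q'(z')=1$. In a basis $v_1,v_2,z$ of $L$ we then have
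\begin{equation}\label{E:shape}
Q(xv_1+yv_2+sz)=ax^2+bxy+cy^2+s^2\qquad(a,b,c\in K).
\end{equation}

The next proof uses local averages, as in \cite[\S4]{BM}. For local
Gauss sums in characteristic two see also \cite{Wil}.

\begin{proposition}\label{P:scale}
The fractional ideal $bA$ is audible.
\end{proposition}

\begin{proof}
Let $\pp=\pi A$ be a nonzero prime ideal and consider the character
$\chi(f)=\psi(\Tr\operatorname{Res}_\pp(f\,dt))$ of $K_\pp$, the trace
being taken to $\F$. It is trivial on $A_\pp$ and on no larger
fractional ideal. It is also trivial on squares, because
$s^2dt=d(ts^2)$.

Fix $N$. The mean of $\chi(\pi^{-2N}Q(v))$ over $L_m$ is audible. As
$L_m$ maps onto any given finite quotient of $L$ when $m$ is large, this
mean is eventually
\[
I=\int_{A_\pp\times A_\pp}
\chi\bigl(\pi^{-2N}(ax^2+bxy+cy^2)\bigr)\,dx\,dy ,
\]
for the Haar measure of total mass one. With $u,v$ running over
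$A_\pp v_1+A_\pp v_2$,
\[
I^2=\int\chi(\pi^{-2N}Q(u))\int\chi(\pi^{-2N}B(u,v))\,dv\,du .
\]
The inner integral is $1$ if both coordinates of $u$ lie in
$\pi^{2N}b^{-1}A_\pp$, and $0$ otherwise. For large $N$ we have
$\pi^{-2N}Q(u)\in A_\pp$ for all such $u$. Thus
$|I|=|A/\pp|^{\ord_\pp b-2N}$, and $\ord_\pp b$ is audible.
\end{proof}

\section{Equivalence in characteristic two}\label{S:even}

Keep the normalization $Q(z)=1$ and put $\bar L=L/Az$. The form $Q$
induces a map
\[
\bar Q:\bar L\longrightarrow K/A^{(2)} .
\]
Since squaring is injective, the fibre of $\bar Q$ over the class of $f$
has $R(L,f)$ elements. So the distribution of $\bar Q$ is audible.

For $f\in K_\infty$ let $\nu(f)$ be the largest odd exponent in the
Laurent expansion of $f$, or $-\infty$ if there is none. The squares of
$K_\infty$ are the series with only even exponents. Therefore
\[
\nu(v):=\nu(Q(v))=\min_{s\in K_\infty}\deg Q(v+sz)
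\]
is well defined on $V_\infty/K_\infty z$. By definiteness it is an odd
integer for $v\ne0$. It satisfies $\nu(sv)=2\deg s+\nu(v)$ and, by
\eqref{E:ultra}, the ultrametric inequality. In other words $q^{\nu/2}$
is a norm on this plane.

\begin{lemma}\label{L:basis}
Let $v_1$ minimize $\nu$ on $\bar L\setminus\{0\}$. There is a basis
$v_1,v_2$ of $\bar L$ in which $v_2$ minimizes $\nu$ on
$\bar L\setminus Av_1$, and
\[
\{v\in\bar L:\nu(v)\le\nu(v_2)\}=\{xv_1+yv_2: x\in A_k,\ y\in\F\}.
\]
Here $k=(\nu(v_2)-\nu(v_1))/2$ and $A_k=\{x\in A:\deg x\le k\}$.
\end{lemma}

\begin{proof}
The vector $v_1$ is primitive, so it belongs to a basis $v_1,v_2$. Let
$s\in K_\infty$ minimize $\nu(v_2+sv_1)$. Adding a multiple of $v_1$ to
$v_2$, we may assume $\deg s<0$. Then $\nu(sv_1)<\nu(v_1)\le\nu(v_2)$,
so the minimum equals $\nu(v_2)$. Hence
$\nu(xv_1+yv_2)\ge2\deg y+\nu(v_2)$ for all $x,y$, and both assertions
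follow.
\end{proof}

\begin{theorem}\label{T:even}
For even $q$, isospectral definite ternary lattices are isometric.
\end{theorem}

\begin{proof}
Choose $v_1,v_2$ as in Lemma \ref{L:basis}, and choose $v_1'\in\bar L'$
with $\bar Q'(v_1')=\bar Q(v_1)$. Then $v'_1$ is minimal too, and the
lemma provides $v_2'$. The distributions of $\bar Q$ on $Av_1$ and of
$\bar Q'$ on $Av_1'$ agree. So do the distributions on their
complements, whence $\nu(v_2)=\nu(v_2')$. By Proposition \ref{P:scale}
we can multiply $v_2'$ by a constant so that $B'(v_1',v_2')=B(v_1,v_2)$.
For suitable lifts of these vectors, $Q$ and $Q'$ have the shape
\eqref{E:shape} with coefficients $(a,b,c)$ and $(a,b,c')$.

Let $H$ be the image in $K/A^{(2)}$ of the additive map
$x\mapsto ax^2+bx$ on $A_k$. It suffices to show that $c+c'\in H$. For
then $c'=Q(v_2+xv_1+sz)$ with $x,s\in A$, and replacing $v_2$ by this
vector turns $Q$ into $Q'$.

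We first show that $H$ does not contain the image of $bA_k$. If it did,
it would contain the class of $ax^2$ for every $x\in A_k$. As
$\nu(at^{2k})=\nu(c)$ and every constant is a square, some
$x\in\F t^k$ satisfies $\nu(c+ax^2)<\nu(c)$. But every element of $c+H$
is a value of $\bar Q$ on $v_2+Av_1$. This contradicts the minimality of
$v_2$.

Now let $\chi$ be a character of the group $K/A^{(2)}$ that is trivial
on $H$ and nontrivial on $bA_k$. Then
\[
\sum_{y\in\F}\sum_{x\in A_k}\chi(ax^2+bxy+cy^2)
=\sum_{y\in\F}\chi(cy^2)\sum_{x\in A_k}\chi\bigl(bx(y+1)\bigr)
=q^{k+1}\chi(c).
\]
By Lemma \ref{L:basis} the left side is the sum of $\chi(\bar Q(v))$
over all $v$ with $\nu(v)\le\nu(v_2)$, so it is the same for $L'$. Thus
$\chi(c+c')=1$. Within the group of characters trivial on $H$, those we
have used form the complement of a proper subgroup, so they generate it.
Therefore $c+c'\in H$.
\end{proof}

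\begin{theorem}\label{T:main}
Let $q$ be any prime power. Isospectral definite $\F[t]$-lattices of
rank at most three are isometric.
\end{theorem}

\begin{proof}
Rank three is covered by Propositions \ref{P:distinct} and
\ref{P:repeated} and Theorem \ref{T:even}. Rank one is clear, so let $L$
and $L'$ be binary. If $B=0$, then $q$ is even, $B'=0$ by Lemma
\ref{L:injective}, and $Q'^{-1}\circ Q$ is an $A$-linear isometry.

Otherwise $V_\infty$ is similar to the norm form of a separable
quadratic field extension of $K_\infty$, so $Q(V_\infty)$ is a proper
closed subset of $K_\infty$. It is audible, being the closure of
$\{s^2Q(v):s\in K,\ v\in L\}$. Choose $c\in K$ with
$-c\notin Q(V_\infty)$. For every $N$ the lattices
$L\perp\langle ct^{2N}\rangle$ and $L'\perp\langle ct^{2N}\rangle$ are
definite and isospectral, hence isometric. Fix $m$ such that $L_m$ and
$L_m'$ generate $L$ and $L'$. For large $N$, these are exactly the
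vectors with $\deg Q\le m$ in the two ternary lattices. So the isometry
maps $L$ onto $L'$.
\end{proof}

\section{Quaternary lattices}\label{S:four}

\subsubsection*{The case $q$ even}

Our lattices will be cut into pieces that are matched by different
isometries of the ambient space. The same principle underlies the
examples of Conway and Sloane \cite{CS}. Here the isometries come from
logarithmic derivatives in an inseparable extension.

Let $\tau^2=t$, $O=\F[\tau]$ and $E=\F(\tau)$. The derivation
$\partial=d/d\tau$ is the $K$-linear map $y_1+\tau y_2\mapsto y_2$ from
$E$ to $K$, and $\partial^2=0$. Fix $\delta\in\F$ not of the form
$y^2+y$ with $y\in\F$. On the four-dimensional $K$-space $V=E\times E$
define
\[
Q(z,w)=z^2+\partial(zw)+\delta t^{-1}w^2 .
\]

\begin{lemma}\label{L:space}
\begin{enumerate}
\item The form $Q$ is definite, and $\deg Q(z,w)\ge\deg_\tau w-1$.
\item The maps
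\[
\rho(z,w)=(z+\partial w,w),\qquad
\sigma_g(z,w)=(z+w\,\partial g/g,\,w)\quad(g\in E^\times)
\]
are isometries of $V$.
\item An isometry fixing $E\times0$ pointwise has the form
$(z,w)\mapsto(z+nw+\epsilon\,\partial w,w)$ with $n\in E$ and
$\epsilon\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z,w\in\F((1/\tau))$. We have $Q(z,0)=z^2$. If $w\ne0$, write
$z/w=\zeta=\sum\zeta_i\tau^i$. Then
$Q(z,w)=w^2(\zeta^2+\partial\zeta+\delta t^{-1})$. The coefficient of
$t^{-1}$ in the second factor is $\zeta_{-1}^2+\zeta_{-1}+\delta\ne0$.

(2) and (3). The pairing $B((z_0,0),(z,w))=\partial(z_0w)$ is
nondegenerate in $z_0$ and $w$. So an isometry fixing $E\times0$
pointwise has the form $(z+\lambda(w),w)$ with $\lambda$ a $K$-linear
endomorphism of $E$. Every such $\lambda$ is
$w\mapsto nw+\epsilon\,\partial w$ with $n,\epsilon\in E$. The map is an
isometry exactly when
\[
\lambda(w)^2+\partial(w\lambda(w))
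=(n^2+\partial n)w^2+(\partial\epsilon)\,w\,\partial w
+(\epsilon^2+\epsilon)(\partial w)^2
\]
vanishes for all $w$. Taking $w=1,\tau,\tau+1$ shows that this means
$n^2=\partial n$ and $\epsilon\in\{0,1\}$. Finally, $n=\partial g/g$
satisfies $n^2=\partial n$.
\end{proof}

Let $f\in O$ be a product of $s\ge1$ distinct monic irreducible
polynomials. Choose $\beta\in O$ such that
\begin{enumerate}
\item[(a)] $\beta$ is prime to $f$ and $\deg_\tau\beta>\deg_\tau f+2$;
\item[(b)] every class in $(O/f^2O)^\times$ contains a divisor of
$\beta$.
\end{enumerate}
For instance, take the product of a system of representatives of
$(O/f^2O)^\times$ of large degrees. For each of the $2^s$ idempotents
$e$ of $O/fO$ put
\[
L_e=\{(z,w)\in O\times\beta O:\ z\equiv e\,\partial w \pmod f\}.
\]
Since $\partial$ is $A$-linear, $L_e$ is an $A$-lattice of rank four.

\begin{theorem}\label{T:families}
Let $q$ be even. The lattices $L_e$ are definite, isospectral and in one
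genus. Two of them, $L_e$ and $L_{e'}$, are isometric if and only if
$e'=e$ or $e'=1+e$. In particular, for every $s$ there are $2^{s-1}$
isospectral, pairwise non-isometric definite quaternary
$\F[t]$-lattices.
\end{theorem}

\begin{proof}
Each prime of $A$ lies below exactly one prime of $O$. So at each prime
of $A$ the lattice $L_e$ coincides with $L_0$ or with $\rho L_0$, and
all the $L_e$ are in one genus.

We show that $L_e$ and $L_0$ are isospectral. Write $f=f_0f_1$ with
$e\equiv0\pmod{f_0}$ and $e\equiv1\pmod{f_1}$. It is enough to compare,
for each $w\in\beta O$, the values of $Q$ on the two slices
\[
fO\times\{w\}\subset L_0,\qquad
(e\,\partial w+fO)\times\{w\}\subset L_e .
\]
They coincide if $w=0$. Otherwise write $w=w_0w_1$, where every prime
factor of $w_1$ divides $f_1$ and $w_0$ is prime to $f_1$. By (b) there
is a divisor $h$ of $\beta$ with
\[
hw_1\equiv1\pmod{f_0^2},\qquad h\equiv w_0\pmod{f_1^2}.
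\]
As $h$ divides $w$ and is prime to $w_1$, it divides $w_0$. With
$g=hw_1$ and $g^*=w_0/h$ we obtain a factorization in $O$,
\[
w=gg^*,\qquad g\equiv1\pmod{f_0^2},\qquad g^*\equiv1\pmod{f_1^2}.
\]
Then $f_0$ divides $\partial g$ and $f_1$ divides $\partial g^*$. So the
polynomial
\[
w\,\partial g/g=g^*\partial g=\partial w+g\,\partial g^*
\]
is congruent to $0$ modulo $f_0$ and to $\partial w$ modulo $f_1$, that
is, to $e\,\partial w$ modulo $f$. The isometry $\sigma_g$ therefore
maps the first slice onto the second.

Clearly $\rho L_e=L_{1+e}$. Conversely, let $\phi:L_e\to L_{e'}$ be an
isometry. By (a) and Lemma \ref{L:space}(1), the only vectors of
$L_{e'}$ with values $f^2$ and $tf^2$ are $(f,0)$ and $(\tau f,0)$. So
$\phi$ fixes these two vectors, and its extension to $V$ fixes
$E\times0$ pointwise. By Lemma \ref{L:space}(3),
\[
nw+(\epsilon+e+e')\,\partial w\in fO\qquad\text{for all }w\in\beta O,
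\]
where $n\in E$, $\epsilon\in\{0,1\}$, and $e,e'$ are lifted to $O$. Add
the relation for $w=\tau\beta$ to $\tau$ times the relation for
$w=\beta$. The result is $(\epsilon+e+e')\beta\in fO$, so
$e'\equiv e+\epsilon\pmod f$.
\end{proof}

\begin{example}
Let $q=2$, $f=\tau^2+\tau$ and
$\beta=\tau^5+\tau+1=(\tau^2+\tau+1)(\tau^3+\tau^2+1)$. A basis of $L_0$
is $(f,0)$, $(\tau f,0)$, $(0,\beta)$, $(0,\tau\beta)$. Replacing the
last vector by $(\tau,\tau\beta)$ gives a basis of $L_\tau$. Hence
\begin{align*}
Q_0={}&(t^2+t)(x_1^2+tx_2^2)+(t^3+t+1)(x_1y_1+tx_2y_2)\\
&+t^3(x_1y_2+x_2y_1)+t^{-1}(t^5+t+1)(y_1^2+ty_2^2)
\end{align*}
and $Q_0+y_1y_2+t^3y_2^2$ are isospectral and inequivalent over
$\mathbf F_2[t]$. Both become integral on multiplication by $t$.
\end{example}

\subsubsection*{The case $q$ odd}

We first extend to rank four the Poisson summation argument of
\cite[\S5]{BM}. The dual of $L$ is
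$L^\sharp=\{y\in V_\infty:B(y,L)\subset A\}$.

\begin{lemma}\label{L:dual}
Let $q$ be odd. If $L$ and $L'$ are isospectral integral quaternary
lattices, then $L^\sharp$ and $L'^\sharp$ are isospectral.
\end{lemma}

\begin{proof}
There is only one anisotropic quaternary space over $K_\infty$, so we
may identify $V_\infty$ with $V'_\infty$. By Theorem \ref{T:BM} the two
lattices have the same covolume. Put
$\mathbf e(\sum a_it^i)=\psi(a_{-1})$. Then $L^\sharp$ is the
annihilator of $L$ for the pairing $\mathbf e(B(\cdot,\cdot))$. By
linear independence of characters it suffices to show that
\[
\theta(\eta)=\sum_{y\in L^\sharp_m}\mathbf e(\eta Q(y))
\]
is the same for $L$ and $L'$, for all $m$ and all $\eta\in K_\infty$.
Adding a polynomial multiple of $\det L$ to $\eta$ does not change
$\theta$, so we may take $\deg\eta$ large.

Let $\Omega=\{y\in V_\infty:\deg Q(y)\le m\}$ and
$J(v)=\int_\Omega\mathbf e(\eta Q(y)+B(y,v))\,dy$. If $v\in\eta\Omega$,
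completing the square gives $J(v)=\mathbf e(-Q(v)/\eta)J(0)$. Otherwise
there is an $h$ in the annihilator of $\eta\Omega$ with
$\mathbf e(B(h,v))\ne1$. As $\deg\eta$ is large, every $h$ in this
annihilator lies in $\Omega$ and has $\mathbf e(\eta Q(h))=1$. So
translation by $h$ shows that $J(v)=0$. By Poisson summation,
$\theta(\eta)$ is the sum of $\mathbf e(-Q(v)/\eta)$ over
$v\in L_{m+2\deg\eta}$, times a factor common to $L$ and $L'$.
\end{proof}

The cycle argument in the next proof is the classical one for recovering
a symmetric matrix from its principal minors (cf.\ \cite{ES}).

\begin{lemma}\label{L:signs}
Let $q$ be odd, and let $\Gamma=\{\pm1\}^r$ act on a finite-dimensional
$\F$-space $H=H_1\oplus\dots\oplus H_r$ by changing the signs of the
components. If subspaces $C$ and $C'$ meet each orbit in the same number
of points, then $C'=\gamma C$ for some $\gamma\in\Gamma$.
\end{lemma}

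\begin{proof}
Let $f_1,\dots,f_N$ be all the linear forms on $H$ that factor through
one of the $H_i$. The map $(f_1^2,\dots,f_N^2)$ has the same
distribution on $C$ and $C'$. Number the forms so that $f_1,\dots,f_n$
are coordinates on $C$. Counting common zeros shows that they are also
coordinates on $C'$. Let $M$ and $M'$ be the $n\times N$ matrices
expressing the $f_j$ on $C$ and $C'$ in these coordinates. By the
Cauchy--Binet formula, the determinant of $\sum x_jf_j^2$ on $C$ is
\[
P(x)=\sum_{|S|=n}(\det M_S)^2\prod_{j\in S}x_j .
\]
The polynomials $P$ and $P'$ have the same zeros in $\F^N$. Fix $j$ and
write $P=P_1x_j+P_0$ and $P'=P_1'x_j+P_0'$. Then $P_1P_0'-P_1'P_0$
vanishes at every point. It has degree at most $2<q$ in each variable,
so it is zero, and $P/P'$ does not involve $x_j$. This holds for all
$j$, and the coefficient of $x_1\cdots x_n$ then gives $P=P'$. As $M$
and $M'$ begin with an identity block, all their corresponding minors
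agree up to sign.

Consider the bipartite graph on rows and columns whose edges are the
nonzero entries of $M$. Label each edge by $M'_{ij}/M_{ij}=\pm1$. The
minor supported on a chordless cycle has exactly two nonzero terms, so
the product of the labels along that cycle is $1$. Splitting along
chords gives the same for every cycle. Hence $M'_{ij}=a_ib_jM_{ij}$ for
suitable signs $a_i,b_j$. This yields a linear bijection $T:C\to C'$
with $f_j\circ T=b_jf_j$ on $C$ for all $j$. The dual of $H_i$ is thus
the union of the two subspaces defined by $f\circ T=\pm f|_C$, so it
equals one of them. Therefore $T$ is the restriction of an element of
$\Gamma$.
\end{proof}

\begin{theorem}\label{T:squarefree}
Let $q$ be odd and let $L$ be a definite integral quaternary lattice of
squarefree determinant. Every definite lattice $L'$ isospectral to $L$
is isometric to $L$.
\end{theorem}

\begin{proof}
Suppose first that $L$ represents some $a\in\F^\times$. Then
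$L=\langle a\rangle\perp M$ and $L'=\langle a\rangle\perp M'$. The space
$L_m$ is stable under the reflection in $\langle a\rangle$, so
$L_m=\langle a\rangle_m\oplus M_m$. For any $\F$-linear functional
$\ell$ on $A$, the sum of $\psi(\ell(Q(v)))$ over $L_m$ factors
accordingly, and the first factor is a nonzero Gauss sum. By Fourier
inversion $M$ and $M'$ are isospectral, and Theorem \ref{T:main}
applies.

Now let $\mu_1\ge1$. By Theorem \ref{T:BM} we may identify
$H=L^\sharp/L$ with $L'^\sharp/L'$, compatibly with the induced
quadratic maps to $K/A$. The module $H$ is the orthogonal sum of
nondegenerate one-dimensional spaces $H_\pp$ over the fields $A/\pp$,
for $\pp$ dividing $\det L$. So two elements of $H$ have the same value
in $K/A$ exactly when their components agree up to sign.

The spaces $L^\sharp_{-1}$ and $L'^\sharp_{-1}$ inject into $H$, because
$L$ and $L'$ are integral. By Lemma \ref{L:dual} their images satisfy
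the hypothesis of Lemma \ref{L:signs}. We obtain an $\F$-linear
bijection $T:L^\sharp_{-1}\to L'^\sharp_{-1}$ with
$Q'(Ty)\equiv Q(y)\pmod A$. Both sides have negative degree, so they are
equal. The basis of $L^\sharp$ dual to a reduced basis of $L$ has values
of degrees $-\mu_i$, so it lies in $L^\sharp_{-1}$. Its image under $T$
has the same Gram matrix, and is a basis of $L'^\sharp$ because the
determinants agree. Hence $L^\sharp\simeq L'^\sharp$, and $L\simeq L'$.
\end{proof}

\end{document}
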